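\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof that $6$ powers of $2$ suffice\\
in the Linnik--Goldbach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liu showed that two primes and $6$ powers of $2$ represent every
large even integer, and that GRH allows $5$ powers. We prove both
theorems, with larger lower bounds for the number of representations,
by subtracting a multiple of the count with one power fewer. The proof
needs no mixed singular-series averages, and uses neither Pintz's
explicit formula nor the estimate of Maynard, Pandey and Radziwi\l\l.
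\end{abstract}

\section{Introduction}

The Linnik--Goldbach problem is to find a small $K$ for which
\[
 N=p_1+p_2+2^{\nu_1}+\cdots+2^{\nu_K}
\]
is soluble in primes $p_i$ and positive integers $\nu_j$ whenever $N$ is
large and even. That some $K$ works is a theorem of
Linnik~\cite{Linnik}, of which Gallagher~\cite{Gallagher} found a
shorter proof. Table~\ref{tab:history} lists the main values obtained
since 2002.

\begin{table}[htbp]
\centering\small
\caption{Admissible values of $K$.}\label{tab:history}
\begin{tabular}{llrr}
\toprule
Year & Work & Without GRH & With GRH\\
\midrule
2002 & Heath-Brown--Puchta~\cite{HP} & 13 & 7\\
2003, 2020 & Pintz--Ruzsa~\cite{PRI,PRII} & 8 & 7\\
2026 & Johnston--Trudgian~\cite{JT} & 7 & 6\\
2026 & Li--Liu~\cite{LL} & 6 & 5\\
\bottomrule
\end{tabular}
\end{table}

In November 2026 a formal proof of the generalised Riemann hypothesis
(GRH), due to Alp\"oge and Claude, was released; see Banks~\cite{Banks}.
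It makes the last column unconditional. We do not use that proof, and
we keep GRH as a stated hypothesis wherever it enters.

Fix $0<\kappa<1/2$. As in \cite{LL}, put $N_1=N^{1-\kappa}$,
$L=\lfloor\log_2N-\sqrt{\log_2N}\rfloor$ and
\[
 r''_K(N)=\sum_{\substack{N=p_1+p_2+2^{\nu_1}+\cdots+2^{\nu_K}\\
 N_1<p_1,p_2\le N,\quad1\le\nu_1,\ldots,\nu_K\le L}}(\log p_1)(\log p_2).
\]

\begin{theorem}\label{thm:main}
For all sufficiently large even $N$,
\[
 r''_6(N)\ge\frac1{30}NL^6.
\]
Hence each such $N$ is a sum of two primes and $6$ powers of $2$.
\end{theorem}

\begin{theorem}\label{thm:five}
Under GRH, for all sufficiently large even $N$,
\[
 r''_5(N)\ge\frac1{50}NL^5.
\]
\end{theorem}

These are Theorems~1.1 and~1.2 of \cite{LL}, where both constants
are $1/1000$.

To explain the method, write $e(t)=\exp(2\pi it)$ and
\[
 z_k(\alpha)=\frac1k\sum_{\nu=1}^ke(2^\nu\alpha),\qquad z=z_L.
\]
In the circle method, $K$ powers of $2$ produce the factor $z^K$. The
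number of representations with $K-1$ powers is nonnegative, so in a
lower bound we may replace $z^K$ by $z^{K-1}(z-a)$ for any $a>0$.
Outside a small set of $\alpha$, the value $z(\alpha)$ can be large only
if it is near the positive real axis, and there the factor $z-a$ is
small.

The idea of exploiting the argument of $z$ through signed combinations
of counts belongs to Li and Liu. So does Proposition~\ref{prop:large},
which we reprove by a condensed form of their argument. They correct the
one-prime counting functions, take positive parts, apply a reflection
inequality and estimate a Gram matrix of mixed singular-series averages.
Correcting the two-prime count removes these steps. It is also more
efficient: Vinogradov's exponent $4/5$ now suffices, in place of the
exponent $19/24$ of Maynard, Pandey and Radziwi\l\l~\cite{MPR}.

A second simplification concerns the major arcs. We do not need an
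asymptotic formula there, so Montgomery's density theorem and Iwaniec's
zero-free region replace Pintz's explicit formula~\cite{Pintz}. The
observation that troublesome conductors have a large odd part is taken
from \cite{PRII}. The general plan, a sieve bound for the mean square
combined with a small exceptional set, is that of \cite{HP,PRI}. Two
numerical inputs remain, both also used in \cite{JT,LL}: Lichtman's
sieve constant and three bounds of Khalfalah and Pintz. The rest of the
arithmetic can be checked by hand.

We treat both theorems together by putting
\[
 \theta=\tfrac25\quad\text{unconditionally},\qquad
 \theta=\tfrac12\quad\text{under GRH}.
\]
Fix a small $\varepsilon>0$ and a smooth function
$\omega:\mathbb R\to[0,1]$, compactly supported in $(0,1)$, with
$\omega(t)=\omega(1-t)$ and $\Omega:=\int\omega^2\ge1-\varepsilon$. Put
\[
 S(\alpha)=\sum_n\Lambda(n)\omega(n/N)e(n\alpha).
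\]
Throughout, $N$ is even and tends to infinity. Implied constants may
depend on the fixed parameters, except that those in $O(\varepsilon)$
are absolute. Integrals in $\alpha$ with no stated range are over
$\mathbb R/\mathbb Z$.

Section~2 introduces the signed count, and Section~3 quotes the two
numerical inputs. Section~4 compares $S$ with its expected main term.
Section~5 shows that the difference is negligible where $z$ leaves a
certain region. The theorems follow in Sections~6 and~7.

\section{A signed count}

\begin{lemma}\label{lem:signed}
For fixed $K\ge2$ and $a\ge0$, let $F(z)=z^{K-1}(z-a)$. Then
\[
 r''_K(N)\ge L^K\int S^2F(z)\,e(-N\alpha)\dd\alpha+o(NL^K).
\]
\end{lemma}

\begin{proof}
By orthogonality,
\[
 J_k:=L^k\int S^2z^ke(-N\alpha)\dd\alpha
 =\sum_{\substack{N=n_1+n_2+2^{\nu_1}+\cdots+2^{\nu_k}\\1\le\nu_j\le L}}
 \Lambda(n_1)\Lambda(n_2)\,
 \omega\Bigl(\frac{n_1}N\Bigr)\omega\Bigl(\frac{n_2}N\Bigr)\ge0.
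\]
For large $N$, nonzero terms have $N_1<n_1,n_2\le N$. Proper prime
powers contribute $O(N^{1/2}L^{k+2})$. Thus $r''_K(N)\ge J_K+o(NL^K)$,
and $J_K\ge J_K-aLJ_{K-1}$.
\end{proof}

\section{Singular-series averages}

Let $c_q$ be Ramanujan's sum. For nonzero even $h$, put
\[
 \mathfrak S(h)=\sum_{q\ge1}\frac{\mu(q)^2}{\varphi(q)^2}c_q(h)
 =2\prod_{p>2}\Bigl(1-\frac1{(p-1)^2}\Bigr)
 \prod_{p\mid h,\ p>2}\frac{p-1}{p-2}.
\]
Let $n_k(h)$ count the solutions of
$h=\sum_{j=1}^k(2^{\nu_j}-2^{\mu_j})$ with all exponents in $[1,L]$.
Then
\begin{equation}\label{eq:expand}
 |z(\alpha)|^{2k}=L^{-2k}\sum_hn_k(h)e(h\alpha),
\end{equation}
and only even $h=o(N)$ occur. An integer is an ordered sum of two powers
of $2$ in at most two ways, so
\begin{equation}\label{eq:zero}
 n_1(0)=L,\qquad n_k(0)\le2L^{2k-2}\quad(k\ge2).
\end{equation}

Khalfalah and Pintz~\cite[Theorems~1 and~2]{KP}, as recorded in
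\cite[Section~3.1]{JT}, proved that there are constants $A_k\ge0$ with
\begin{equation}\label{eq:KP}
 \begin{gathered}
 \sum_{h\ne0}n_k(h)\mathfrak S(h)=2L^{2k}(1+A_k+o(1)),\\
 A_1<0.28,\qquad A_2<0.056,\qquad A_3<0.014.
 \end{gathered}
\end{equation}
Lichtman's sieve bound~\cite{Lichtman}, in the form given in
\cite[Proposition~2]{JT}, implies that uniformly for even $h$ with
$0<|h|<N$,
\begin{equation}\label{eq:sieve}
 \#\{p_1,p_2\le N:p_1-p_2=h\}
 \le(C+o(1))\frac{\mathfrak S(h)N}{(\log N)^2},\qquad C=3.4.
\end{equation}

\begin{lemma}\label{lem:total}
We have
$\int|Sz|^2\dd\alpha\le2N\bigl(C(1+A_1)+\tfrac12\log2+o(1)\bigr)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:expand}. The term $h=0$ contributes at most
$L^{-1}\sum_{n\le N}\Lambda(n)^2\sim N\log2$. For $h\ne0$,
\eqref{eq:sieve} gives
$\int|S|^2e(h\alpha)\dd\alpha\le(C+o(1))\mathfrak S(h)N$.
Now sum by \eqref{eq:KP}.
\end{proof}

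\section{Major and minor arcs}

Put $P=N^{\theta-2\varepsilon}$. Let $\mathfrak M$ be the union of the
arcs
\[
 \alpha=b/q+\beta,\qquad q\le P,\quad(b,q)=1,\quad
 |\beta|\le N^{\theta-1}/q.
\]
They do not overlap, because $2PN^{\theta-1}<1$. Let $\mathfrak M_0$
consist of the two arcs with $q\le2$, and let $\mathfrak m$ be the
complement of $\mathfrak M$. Define
\[
 W_s(\beta)=\int_0^N\omega(x/N)x^{s-1}e(\beta x)\dd x,\qquad
 M(b/q+\beta)=\frac{\mu(q)}{\varphi(q)}W_1(\beta)
 \quad\text{on }\mathfrak M,
\]
and put $M=0$ on $\mathfrak m$.

\subsection{The main term}

\begin{lemma}\label{lem:main}
We have $\int|M|^2\dd\alpha\ll NL$ and
\begin{align}
 \int_{\mathfrak M_0}M^2z^ke(-N\alpha)\dd\alpha
 &=2\Omega N(1+o(1))&&(k\ge1\text{ fixed}),\label{eq:M0}\\
 \int_{\mathfrak M\setminus\mathfrak M_0}|M|^2|z|^{2k}\dd\alpha
 &=2\Omega N(A_k+o(1))&&(k=2,3),\label{eq:Mk}\\
 \int|Mz|^2\dd\alpha
 &=2\Omega N\Bigl(1+A_1+\frac{\theta-2\varepsilon}2\log2+o(1)\Bigr).
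 \label{eq:M1}
\end{align}
\end{lemma}

\begin{proof}
Every arc contains $|\beta|\le N^{2\varepsilon-1}$, and
$W_1(\beta)\ll_jN(N|\beta|)^{-j}$ for every $j$. We may therefore extend
each integral in $\beta$ to $\mathbb R$, with total error $O(1)$.
For $h=o(N)$, Plancherel's theorem and the symmetry of $\omega$ give
\begin{align*}
 \int_{\mathbb R}W_1^2\,e((h-N)\beta)\dd\beta
 &=\int_{\mathbb R}|W_1|^2e(h\beta)\dd\beta\\
 &=\int_{\mathbb R}\omega\Bigl(\frac xN\Bigr)
 \omega\Bigl(\frac{x+h}N\Bigr)\dd x=(\Omega+o(1))N.
\end{align*}
Since $N$ and all the frequencies of $z$ are even, the arcs at $0$ and
$1/2$ contribute equally. This proves \eqref{eq:M0}, and gives the same
asymptotic value for $\int_{\mathfrak M_0}|M|^2|z|^{2k}\dd\alpha$.
Summing over all arcs, we get
\[
 \int|M|^2e(h\alpha)\dd\alpha
 =(\Omega+o(1))N\sum_{q\le P}\frac{\mu(q)^2}{\varphi(q)^2}c_q(h)+O(1).
\]
The sum is $\log P+O(1)$ if $h=0$. For nonzero even $h$ it is
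$\mathfrak S(h)+o(1)$, since
$\sum_{q>P}(q,h)/\varphi(q)^2\ll N^{o(1)}/P$. The remaining assertions
now follow from \eqref{eq:expand}--\eqref{eq:KP}.
\end{proof}

\subsection{The error term}

For $q\le N$ and $(b,q)=1$, expansion in Dirichlet characters gives
\begin{equation}\label{eq:characters}
 S(b/q+\beta)=\frac1{\varphi(q)}\sum_{\chi\bmod q}
 \chi(b)\tau(\overline\chi)\,S(\chi^*,\beta)+O(q^{1/2}L^2).
\end{equation}
Here $\chi^*$ is the primitive character inducing $\chi$, and
$S(\chi,\beta)=\sum_n\Lambda(n)\chi(n)\omega(n/N)e(n\beta)$. The Gauss
sum is $\mu(q)$ for the principal character, and
$|\tau(\overline\chi)|\le\sqrt f$ if $\chi$ has conductor $f$.

\begin{lemma}\label{lem:minor}
On $\mathfrak m$ we have $S(\alpha)\ll NP^{-1/2}L^4$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $\alpha=b/q+\beta$ with $(b,q)=1$,
$q\le N^{1-\theta}$ and $|\beta|\le N^{\theta-1}/q$. On $\mathfrak m$
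we must have $q>P$. For $\theta=2/5$, Vinogradov's
estimate~\cite[Chapter~25]{Dav} and partial summation give
\[
 S(\alpha)\ll\bigl(Nq^{-1/2}+N^{4/5}+(Nq)^{1/2}\bigr)L^4.
\]
Under GRH the prime number theorem for $\chi^*$ has error
$O(N^{1/2}L^2)$, so \eqref{eq:characters} and partial summation give
\[
 S(\alpha)\ll N/\varphi(q)+(Nq)^{1/2}(1+N|\beta|)L^2.
\]
Each bound suffices in its case.
\end{proof}

For the major arcs we quote two classical results on zeros.
Montgomery~\cite[Theorem~12.2]{Mont} proved that, for $Q\ge1$, $T\ge2$
and $1/2\le\sigma\le1$,
\begin{equation}\label{eq:Mont}
 \sum_{f\le Q}\ \sum_{\substack{\chi\bmod f\\\text{primitive}}}
 \#\{\rho:L(\rho,\chi)=0,\ \Re\rho\ge\sigma,\ |\Im\rho|\le T\}
 \ll(Q^2T)^{\frac52(1-\sigma)}(\log QT)^{O(1)}.
\end{equation}
Iwaniec~\cite[Theorem~2]{Iwaniec} proved that, for primitive $\chi$
modulo $f$, every zero $\sigma+i\gamma$ of $L(s,\chi)$ satisfies
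\begin{equation}\label{eq:Iwaniec}
 1-\sigma\gg\Bigl(\sum_{p\mid f}\log p+(\ell\log2\ell)^{3/4}\Bigr)^{-1},
 \qquad\ell=\log\bigl(f(|\gamma|+3)\bigr),
\end{equation}
unless the zero and the character are both real. For $f=1$ this follows
from the Vinogradov--Korobov region. We also use the elementary bound
\begin{equation}\label{eq:multiples}
 \sum_{q\le P,\ f\mid q}\frac f{\varphi(q)}\ll L^2.
\end{equation}

\begin{proposition}\label{prop:major}
On $\mathfrak M$ we can write $S=M+R+X_1+\cdots+X_Z$, where
\[
 \int_{\mathfrak M}|R|^2\dd\alpha\ll NL^{-2},\qquad Z\le L^{O(1)}.
\]
For each $j$ there are an integer $f_j\le P$ and a function $Y_j$ with
\begin{equation}\label{eq:X}
 |X_j(b/q+\beta)|\le\mathbf 1_{f_j\mid q}\,
 \frac{\sqrt{f_j}}{\varphi(q)}\,|Y_j(\beta)|,\qquad
 \int_{\mathbb R}|Y_j|^2\dd\beta\ll N.
\end{equation}
For every fixed $B>0$ and all large $N$, the odd part of every $f_j$
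exceeds $L^B$. Under GRH, $Z=0$.
\end{proposition}

\begin{proof}
For primitive $\chi$ of conductor $f$, the classical explicit
formula~\cite[Chapters~17 and~19]{Dav}, integrated against
$\omega(x/N)e(\beta x)$, reads
\[
 S(\chi,\beta)=\mathbf 1_{f=1}W_1(\beta)-\sum_\rho W_\rho(\beta)+O(1).
\]
The sum is over the nontrivial zeros $\rho=\sigma+i\gamma$, with
multiplicity. On an arc with $f\mid q$ we have
$1+N|\beta|\ll N^\theta/f$, so integration by parts gives
$W_\rho(\beta)\ll_jN\bigl(N^\theta/(f|\gamma|)\bigr)^j$ for every $j$.
The zeros with $|\gamma|>N^{\theta+\varepsilon}/f$ thus contribute
$O(1)$. Let $\mathcal Z$ consist of the other pairs $(\chi,\rho)$ with
$f\le P$. By \eqref{eq:characters},
\begin{equation}\label{eq:explicit}
 (S-M)(b/q+\beta)=-\sum_{\substack{(\chi,\rho)\in\mathcal Z\\f\mid q}}
 \frac{\chi_q(b)\tau(\overline{\chi_q})}{\varphi(q)}W_\rho(\beta)
 +O(P^{1/2}L^2),
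\end{equation}
where $\chi_q$ is the character modulo $q$ induced by $\chi$.

Let $\mathcal N(\sigma)$ count the pairs in $\mathcal Z$ with
$\Re\rho\ge\sigma$. For an absolute constant $c_0$,
\begin{equation}\label{eq:density}
 \mathcal N(\sigma)\ll N^{(2-2\varepsilon)(1-\sigma)}L^{c_0}
 \qquad(0\le\sigma\le1).
\end{equation}
For $\sigma\le1/2$ this holds because
$\#\mathcal Z\ll PN^{\theta+\varepsilon}L\le N^{1-\varepsilon}L$.
For $\sigma>1/2$ it is trivial under GRH. If $\theta=2/5$, apply
\eqref{eq:Mont} to each dyadic range $Q/2<f\le Q$, with
$T=2N^{\theta+\varepsilon}/Q$, so that $Q^2T\ll N^{4/5-\varepsilon}$.

Define $\Delta\asymp(\log L)/L$ by
$N^{2\varepsilon\Delta}=L^{c_0+6}$. Let $R$ consist of the error term
in \eqref{eq:explicit} and the terms with $\sigma\le1-\Delta$.
Plancherel's theorem and two integrations by parts give
\begin{equation}\label{eq:inner}
 \int_{\mathbb R}W_\rho\overline{W_{\rho'}}\dd\beta
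 =\int_0^N\omega(x/N)^2x^{\rho+\overline{\rho'}-2}\dd x
 \ll\frac{N^{2\sigma-1}+N^{2\sigma'-1}}{(1+|\gamma-\gamma'|)^2}.
\end{equation}
In our range each $L(s,\chi)$ has $O(L)$ zeros per unit height.
Orthogonality in $b$, followed by \eqref{eq:multiples} and
\eqref{eq:inner}, therefore yields
\[
 \int_{\mathfrak M}|R|^2\dd\alpha
 \ll PL^4+L^2\sum_\chi\int_{\mathbb R}
 \Bigl|\sum_\rho W_\rho\Bigr|^2\dd\beta
 \ll PL^4+L^3\sum_{\chi,\rho}N^{2\sigma-1},
\]
with sums over the pairs in $\mathcal Z$ having $\sigma\le1-\Delta$.
Divide the range of $\sigma$ into intervals of length $1/L$. By
\eqref{eq:density}, the last sum is
$\ll N^{1-2\varepsilon\Delta}L^{c_0+1}=NL^{-5}$, as required.

The $X_j$ are the individual terms of \eqref{eq:explicit} with
$\sigma>1-\Delta$. There are none under GRH, and in any case
$Z\ll N^{2\Delta}L^{c_0}=L^{O(1)}$. They satisfy \eqref{eq:X} with
$Y_j=W_\rho$. Suppose that one of their conductors $f$ has odd part at
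most $L^B$. The right side of \eqref{eq:Iwaniec} is then
$\gg(L\log L)^{-3/4}$, which is of larger order than $\Delta$. Hence
$\chi$ and $\rho$ are real. The conductor of a real primitive character
is not divisible by $16$, so $f\le8L^B$. Siegel's
theorem~\cite[Chapter~21]{Dav} now gives
$1-\sigma\gg f^{-1/(2B)}\gg L^{-1/2}$, contradicting $1-\sigma<\Delta$
for large $N$.
\end{proof}

\begin{lemma}\label{lem:variance}
We have $\int|M||S-M|\dd\alpha=o(N)$ and
\[
 \int|S-M|^2|z|^2\dd\alpha\le2N(V+O(\varepsilon)+o(1)),\qquad
 V=(C-1)(1+A_1)+\frac{1-\theta}2\log2.
\]
\end{lemma}

\begin{proof}
By Cauchy's inequality, $\int_{\mathfrak M}|MR|\dd\alpha\ll NL^{-1/2}$.
Likewise \eqref{eq:X} and \eqref{eq:multiples} give
\[
 \int_{\mathfrak M}|MX_j|\dd\alpha
 \ll N\sum_{q\le P,\ f_j\mid q}\frac{\sqrt{f_j}}{\varphi(q)}
 \ll NL^2f_j^{-1/2}\le NL^{2-B/2}.
\]
Taking $B$ large and summing over $j$ proves the first assertion.
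Consequently
\[
 \int|S-M|^2|z|^2\dd\alpha=\int|Sz|^2\dd\alpha-\int|Mz|^2\dd\alpha+o(N),
\]
and the second follows from Lemma~\ref{lem:total} and \eqref{eq:M1}.
\end{proof}

\section{Large values of the dyadic sum}

\subsection{The region}

For $0<r<1/2$, put
\[
 \mathcal D_r=\bigl\{v\in\mathbb C:|v|<1,\quad
 |v|^2(1-\Re v)<r(1-|v|^2)\bigr\}.
\]
Since $1-|v|\le1-\Re v\le1+|v|$, we have
\begin{equation}\label{eq:radius}
 |v|^2<r(1+|v|)\qquad(v\in\mathcal D_r),
\end{equation}
and $\mathcal D_r$ contains the disc $|v|\le1/3$ if $r>1/6$.
For $0<\lambda<1$, put
\[
 I(\lambda)=\frac{1+\lambda}2\log(1+\lambda)
 +\frac{1-\lambda}2\log(1-\lambda).
\]

\begin{proposition}[Li and Liu~\cite{LL}]\label{prop:large}
Fix $\lambda>0$ and $r$ with $\lambda^2<2r<1$. The set of
$\alpha\in\mathbb R/\mathbb Z$ with $z_k(\alpha)\notin\mathcal D_r$ has
measure $\ll\exp(-kI(\lambda))$.
\end{proposition}

\begin{proof}
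Define $c>0$ by $\tanh(2c\lambda)=\lambda$, so that
$I(\lambda)=2c\lambda^2-\log\cosh(2c\lambda)$. The even function
$\log\cosh(2cx)-cx^2$ has derivative $2c(\tanh(2cx)-x)$. As $\tanh$ is
concave on $[0,\infty)$, the maximum is at $x=\lambda$ and equals
$c\lambda^2-I(\lambda)$.

Given $\xi\in\mathbb C$, put $w(t)=\Re(\xi e(t))$ and $g=2w-w^2$.
Since $w(t+1/2)=-w(t)$,
\[
 \tfrac12\bigl(\exp(cg(t))+\exp(cg(t+1/2))\bigr)
 \le\exp(c\lambda^2-I(\lambda)).
\]
In the integral below, substitute $t=2\alpha$ and average over $t$ and
$t+1/2$. This averaging affects only the first factor, so induction
on $k$ gives
\[
 \int\prod_{\nu=1}^k\exp(cg(2^\nu\alpha))\dd\alpha
 \le\exp\bigl(k(c\lambda^2-I(\lambda))\bigr).
\]
By Markov's inequality, $k^{-1}\sum_{\nu\le k}g(2^\nu\alpha)\le\lambda^2$
outside a set of measure at most $\exp(-kI(\lambda))$.
Now $2w(t)^2=|\xi|^2+\Re(\xi^2e(2t))$ and
$z_k(2\alpha)=z_k(\alpha)+O(1/k)$. Therefore
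\[
 \frac1k\sum_{\nu=1}^kg(2^\nu\alpha)=\Phi_\xi(z_k(\alpha))+O_\xi(1/k),
 \qquad
 \Phi_\xi(v)=\Re\Bigl(2\xi v-\frac\xi2(\xi v+\overline\xi)\Bigr).
\]

Let $|v|\le1$, $v\notin\mathcal D_r$ and $u=|v|^2$. If $u=1$, then
$\Phi_{\overline v}(v)=(3-\Re v)/2\ge1$. If $u<1$, take
$\xi=2(\overline v-u)/(1-u)$. Then $\xi v+\overline\xi=2v$, and
\[
 \Phi_\xi(v)=\Re(\xi v)=\frac{2u(1-\Re v)}{1-u}\ge2r.
\]
Fix $s$ with $\lambda^2<s<2r$. By compactness, finitely many of the open
sets $\{\Phi_\xi>s\}$ cover $\{|v|\le1\}\setminus\mathcal D_r$. For large
$k$, the set in the proposition thus lies in a bounded number of the
sets excluded above.
\end{proof}

\subsection{The exceptional set}

From now on, fix $r$ and $\lambda>0$ with
\begin{equation}\label{eq:admissible}
 \tfrac16<r<\tfrac12,\qquad\lambda^2<2r,\qquad
 I(\lambda)>(1-\theta)\log2,
\end{equation}
and put $\mathcal E=\{\alpha:z(\alpha)\notin\mathcal D_r\}$.

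\begin{lemma}\label{lem:count}
There is an absolute $c_1>0$ with the following property. If $q\le P$
has an odd divisor $m$, then uniformly in $\beta\in\mathbb R$,
\[
 \#\{b\bmod q:b/q+\beta\in\mathcal E\}\ll Lqm^{-c_1}.
\]
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Put
$k_0=\lfloor\frac12\log_2m\rfloor$, and cut $\{1,\ldots,L\}$ into blocks
$\{j+1,\ldots,j+k\}$ with $k_0\le k\le2k_0$. If $\alpha\in\mathcal E$,
then $|z(\alpha)|>1/3$, so $|z_k(2^j\alpha)|>1/3$ for some block.

Fix a block. As $b$ runs modulo $q$, the point $2^j(b/q+\beta)$ runs
with constant multiplicity through $n\ge m$ equally spaced points of
$\mathbb R/\mathbb Z$. We have $|z_k'|\le4\pi2^k/k\le4\pi n/k$. Each of
these points with $|z_k|>1/3$ is therefore the centre of an interval of
length $1/n$ on which $|z_k|>1/4$. Hence the proportion of such points
is at most the measure of $\{|z_k|>1/4\}$. By \eqref{eq:radius},
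$\mathcal D_{1/20}$ lies in the disc $|v|<1/4$, so
Proposition~\ref{prop:large} bounds this measure by
$O(\exp(-kI(0.3)))=O(m^{-c_1})$. There are at most $L$ blocks.
\end{proof}

\begin{lemma}\label{lem:exceptional}
If $\varepsilon$ is small enough, then
$\int_{\mathcal E}|S-M|^2\dd\alpha=o(N)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minor} and Proposition~\ref{prop:large}, the minor
arcs contribute at most
\[
 N^{2-\theta+2\varepsilon-I(\lambda)/\log2+o(1)},
\]
which is $o(N)$ by \eqref{eq:admissible}. On $\mathfrak M$ we use
Proposition~\ref{prop:major}. By \eqref{eq:X}, Lemma~\ref{lem:count}
and \eqref{eq:multiples},
\[
 \int_{\mathfrak M\cap\mathcal E}|X_j|^2\dd\alpha
 \ll N\sum_{q\le P,\ f_j\mid q}\frac{f_j}{\varphi(q)^2}\,qL^{1-c_1B}
 \ll NL^{4-c_1B}.
\]
The major arcs thus contribute $\ll NL^{-2}+Z^2NL^{4-c_1B}$, which is
$o(N)$ for large $B$.
\end{proof}

\section{Proof of the six powers theorem}

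Put $\Gamma_4=0.056$, $\Gamma_5=0.028$ and $\Gamma_6=0.014$.

\begin{proposition}\label{prop:criterion}
Assume \eqref{eq:admissible}. Let $K\in\{5,6\}$ and $0<a<1$, and put
$H=\sup_{v\in\mathcal D_r}|v|^{K-3}|v-a|$. Then
\begin{equation}\label{eq:criterion}
 \liminf_{N\to\infty}\frac{r''_K(N)}{2NL^K}
 \ge1-a-\Gamma_K-a\Gamma_{K-1}-HV.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:variance}, we may replace $S^2$ by $M^2+(S-M)^2$ in
the integral of Lemma~\ref{lem:signed}, with error $o(N)$.

By \eqref{eq:M0}, the term $M^2$ contributes $2\Omega N(1-a+o(1))$ on
$\mathfrak M_0$. On the other arcs we have
\[
 \int_{\mathfrak M\setminus\mathfrak M_0}|M|^2|z|^k\dd\alpha
 \le2N(\Gamma_k+o(1))\qquad(k=4,5,6).
\]
For $k=4,6$ this follows from \eqref{eq:Mk} and \eqref{eq:KP}, and for
$k=5$ from Cauchy's inequality, since $\Gamma_5^2=\Gamma_4\Gamma_6$.
These arcs therefore contribute at most
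$2N(\Gamma_K+a\Gamma_{K-1}+o(1))$ in absolute value.

Finally, $|F(z)|\le H|z|^2$ outside $\mathcal E$, and $|F(z)|\le2$
everywhere. Lemmas~\ref{lem:variance} and~\ref{lem:exceptional} give
\[
 \int|S-M|^2|F(z)|\dd\alpha\le2N(HV+O(\varepsilon)+o(1)).
\]
Combine the three estimates and let $\varepsilon\to0$.
\end{proof}

Bounding $H$ is a problem in one variable. If $v\in\mathcal D_r$ and
$u=|v|^2$, then $u\,\Re v>(1+r)u-r$. Since $|v-a|^2=u-2a\Re v+a^2$, we
obtain
\begin{equation}\label{eq:Psi}
 |v|^{2K-6}|v-a|^2\le
 \Psi(u):=u^{K-4}\bigl(u^2-(2a+2ar-a^2)u+2ar\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=6$, $\theta=2/5$, $r=0.355$, $\lambda=0.842$ and $a=0.58$.
Condition \eqref{eq:admissible} holds, because $\lambda^2<0.71$ and
$I(\lambda)>0.416>\frac35\log2$. Also
\[
 V<2.4\cdot1.28+0.3\log2<3.28.
\]
By \eqref{eq:radius}, $u<0.64$ on $\mathcal D_r$. Here
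\[
 \Psi(u)=u^2(u^2-1.2354u+0.4118),\qquad
 \Psi'(u)=u(4u^2-3.7062u+0.8236).
\]
The only local maximum of $\Psi$ lies in $(0.369,0.37)$, where
$\Psi<0.37^2\cdot0.0921<0.0127$. Since also $\Psi(0.64)<0.0127$, we have
$H<0.113$. The right side of \eqref{eq:criterion} thus exceeds
\[
 0.42-0.014-0.58\cdot0.028-0.113\cdot3.28=0.01912>\frac1{60}.\qedhere
\]
\end{proof}

\section{The five powers theorem under GRH}

Under GRH there are no terms $X_j$, so this section does not depend on
\eqref{eq:Mont}, \eqref{eq:Iwaniec}, Siegel's theorem or
Lemma~\ref{lem:count}.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Take $K=5$, $\theta=1/2$, $r=0.305$, $\lambda=0.781$ and $a=0.43$.
Then $\lambda^2<0.61$, $I(\lambda)>0.347>\frac12\log2$ and $V<3.25$.
By \eqref{eq:radius}, $u<0.527$ on $\mathcal D_r$. Now
\[
 \Psi(u)=u(u^2-0.9374u+0.2623),\qquad
 \Psi'(u)=3u^2-1.8748u+0.2623.
\]
The only local maximum lies in $(0.21,0.22)$, where
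$\Psi<0.22\cdot0.11<0.0243$. Also $\Psi(0.527)<0.0243$, so $H<0.156$.
The right side of \eqref{eq:criterion} exceeds
\[
 0.57-0.028-0.43\cdot0.056-0.156\cdot3.25=0.01092>\frac1{100}.\qedhere
\]
\end{proof}

\begin{remark}
Given GRH, six powers do not even require Lichtman's bound, on which
the proof in \cite{JT} depends. Use the classical value $C=4$ in
\eqref{eq:sieve}, from \cite[Theorem~3.11]{HR}, so that $V<4.02$. Keep
$\theta,r,\lambda$ as in the last proof, and take $K=6$, $a=1/2$.
The only local maximum of $\Psi(u)=u^2(u^2-1.055u+0.305)$ lies in
$(0.33,0.34)$. We have $\Psi<0.008$ both there and at $0.527$, so
$H<0.09$. The right side of \eqref{eq:criterion} then exceeds
$0.5-0.028-0.09\cdot4.02>0.11$.
\end{remark}

\end{document}
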